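\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\SM}{\mathscr M}
\newcommand{\SR}{\mathscr R}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\oJ}{\overline J}
\newcommand{\oP}{\overline P}
\newcommand{\oG}{\overline{\mathcal G}}
\newcommand{\oCP}{\overline{\mathcal P}}
\newcommand{\orho}{\overline\rho}
\newcommand{\ot}{\otimes}
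\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Autoduality for compactified Prym varieties]{A short proof of autoduality for compactified Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that the compactified Prym variety of an \'etale double cover of integral curves with planar singularities carries a Poincar\'e sheaf, which induces a derived autoequivalence and identifies the variety with its compactified Picard scheme. We give a short proof, valid over any integral base.

The sheaf is defined as a direct image of Arinkin's sheaf, and its properties follow from a lemma on vertical divisors. The inversion formula is obtained from Arinkin's dimension bound and a computation in top cohomological degree.
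\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
By a theorem of Mukai \cite{Muk81}, the Poincar\'e bundle identifies the derived category of an abelian variety with that of its dual. For a Jacobian, or the Prym variety of an \'etale double cover, this gives an autoequivalence, and one may ask whether it survives when the curves degenerate.

For compactified Jacobians of curves with planar singularities it does. This is due to Arinkin \cite{Ari11,Ari13} for integral curves and to Melo--Rapagnetta--Viviani \cite{MRV} for reduced ones. Prym varieties of singular covers of a smooth curve are treated in \cite{FHR22,GS22,Lar26}. When both curves are singular and the cover is \'etale of degree two, the compactified Prym variety was studied by Laza--Sacc\`a--Voisin \cite{LSV17}, and its autoduality was recently established by Yu \cite{Yu26}. To our knowledge, that is the only proof so far. This paper gives a simpler one.

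\subsection{Main results}
Schemes are separated and locally of finite type over an algebraically closed field $k$ of characteristic $0$. A \emph{family} over $B$ is an \'etale double cover $\pi\colon\tC\to\CC$ of flat projective $B$-schemes whose geometric fibers are integral curves with planar singularities. We write $\iota$ for the covering involution.

Let $J\subset\oJ$ be the relative Jacobian and compactified Jacobian of $\tC$, and let $\oCP$ be Arinkin's Poincar\'e sheaf on $\oJ\times_B\oJ$. The Prym variety is $P=(1-\iota^*)J$. Assume that $B$ is integral. Then the compactified Prym variety $\oP$ is the irreducible component through the zero section of the fixed locus of
\[\tau\colon\oJ\to\oJ,\qquad F\mapsto\iota^*F^\vee .\]
The next three statements are \cite[Theorems 0.1--0.3]{Yu26}.

\begin{thm}[Propositions \ref{prop:descent} and \ref{prop:symmetry}]\label{thmA}
There is a coherent sheaf $\oG$ on $\oP\times_B\oP$ such that:
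\begin{enumerate}
\item its restrictions to $0\times_B\oP$ and $\oP\times_B0$ are trivial;
\item $((1-\iota^*)\times\id)^*(\oG|_{P\times_B\oP})\cong\oCP|_{J\times_B\oP}$;
\item it is flat over each factor, and $\oG|_{\oP_b\times\{F\}}$ is maximal Cohen--Macaulay for all $b\in B$ and $F\in\oP_b$;
\item $\sw^*\oG\cong\oG$, where $\sw$ exchanges the factors.
\end{enumerate}
\end{thm}

\begin{thm}[Section \ref{sec:equivalence}]\label{thmB}
The functor $\Phi=Rp_{2*}(p_1^*(-)\ot^L\oG)$ is an autoequivalence of the bounded derived category $D^b(\oP)$ of coherent sheaves.
\end{thm}

The sheaf $\oG$ defines a morphism $\orho$ from $\oP$ to the moduli space $\Pic^=_{\oP/B}$ of torsion-free sheaves of rank one on the fibers of $\oP$.

\begin{thm}[Section \ref{sec:autoduality}]\label{thmC}
The morphism $\orho$ is an isomorphism onto the scheme-theoretic closure of $\Pic^0_{\oP/B}$ in $\Pic^=_{\oP/B}$.
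\end{thm}

\subsection{Comparison with earlier work}
As in \cite{Yu26}, we work over the universal family and descend $\oCP$ along the map $f(F)=F\ot\tau F$ of \cite{LSV17}, which is defined on an open subset $\oJ^\circ\subset\oJ$. Both proofs rely on the existence of $\oCP$, on the basic theory of compactified Jacobians, and on the Severi inequality. The simplification comes from three changes.

First, $f$ is the map induced on fixed loci by the tensor product, which is smooth. So $f$ is smooth. This replaces the stratification of $\oP$ by local type, the computation of the fibers of $f$, and the nonsingularity theorem of \cite{LSV17}.

Second, over the universal family we define $\oG$ by the formula
\[\oG=(f\times\id)_*\bigl(\oCP|_{\oJ^\circ\times\oP}\bigr).\]
Its pullback is $\oCP$ because a vertical divisor in a fibration with integral fibers comes from the base. The same fact reduces all the identities for $\oG$ to the Jacobian of a smooth curve. We need no calculation with determinants of cohomology, no equivariant structure or cocycle condition, and no theta divisor on the Prym variety.

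Third, the Abel--Prym map shows at the outset that $\orho$ is a monomorphism. By Serre duality, the top cohomology sheaf of the convolution of $\oG^\vee$ with $\oG$ is then the structure sheaf of the diagonal. The other cohomology sheaves vanish by depth and by Arinkin's dimension bound, which we keep and prove in full. This avoids the separate computation on $P\times_BP$, the sharpening of the bound over singular curves, and the appeal to the case of abelian schemes. Theorem \ref{thmC} follows in a few lines.

No result of \cite{Yu26} or \cite{LSV17} is used, nor is the derived equivalence for $\oJ$. Borrowed ideas are credited where they occur. We do not revisit the motivic applications in \cite{Yu26}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} states the results we quote. We construct $\oG$ in Section \ref{sec:construction} and complete the proof of Theorem \ref{thmA} in Section \ref{sec:properties}. Sections \ref{sec:equivalence} and \ref{sec:autoduality} contain the proofs of Theorems \ref{thmB} and \ref{thmC}.

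\section{Preliminaries}\label{sec:prelim}
Let $g$ be the arithmetic genus of the fibers of $\CC$, and put $n=g-1$. The normalization of each fiber has a connected \'etale double cover, so it has positive genus. If $g=1$, the curves are therefore smooth, $\oP=B$, and there is nothing to prove. We assume $g\ge2$.

\subsection{Cohen--Macaulay sheaves}\label{subsec:CM}
We abbreviate maximal Cohen--Macaulay to MCM. Let $q\colon Y\to S$ be flat with geometrically integral Gorenstein fibers. A coherent sheaf on $Y$ is \emph{MCM over $S$} if it is flat over $S$ and MCM on each fiber. The following facts are standard.
\begin{itemize}
\item If $\CF$ is MCM over $S$ and $S$ is Cohen--Macaulay, then $\CF$ is MCM \cite[Corollary 6.3.3]{EGA}.
\item If $\CF$ is MCM over $S$, then so is $\CF^\vee=\sHom(\CF,\CO_Y)$. Its formation commutes with base change, and $\CF^{\vee\vee}=\CF$. See \cite[Section 1]{AK80}.
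\item Suppose $q$ is projective of relative dimension $d$, with dualizing sheaf $\omega$. For every coherent $\CF$, the sheaf $R^dq_*\CF$ commutes with base change, and so does the duality isomorphism \cite{Kle80}
\begin{equation}\label{eq:duality}
\Hom(R^dq_*\CF,\CO_S)\cong\Hom(\CF,\omega).
\end{equation}
\item Suppose $q$ is projective. Flat families of torsion-free rank one sheaves on the fibers, after \'etale sheafification, are represented by a disjoint union $\Pic^=_{Y/S}$ of proper $S$-schemes, in which $\Pic_{Y/S}$ is open \cite[Theorem 3.1]{AK79}.
\end{itemize}

\subsection{Compactified Jacobians}\label{subsec:Jac}
Let $\oJ^d$ be the moduli space of torsion-free sheaves of rank one and degree $d$ on the fibers of $\tC$, so that $\oJ=\oJ^0$. It is flat and projective over $B$, and its geometric fibers are integral local complete intersections of dimension $2g-1$ (\cite[Theorem 8.5]{AK80}, \cite[Theorem 9]{AIK77}). The open subset $J^d$ of line bundles is smooth over $B$. Since the curves are Gorenstein, the Abel map
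\[\Hilb^d_{\tC/B}\to\oJ^{-d},\qquad D\mapsto I_D,\]
is smooth for $d\gg0$ \cite[Theorems 8.4 and 8.6]{AK80}.

The Poincar\'e bundle $\CP$ on $(J\times_B\oJ)\cup(\oJ\times_BJ)$ has fiber
\[\det R\Gamma(F\ot F')\ot\det R\Gamma(F)^{-1}\ot\det R\Gamma(F')^{-1}\ot\det R\Gamma(\CO)\]
at $(F,F')$. It is trivial along both zero sections.

\begin{thm}[{Arinkin \cite[Theorem A and Remark (2) after Theorem C]{Ari13}}]\label{thm:Arinkin}
The bundle $\CP$ extends, compatibly with base change, to a coherent sheaf $\oCP$ on $\oJ\times_B\oJ$ that is MCM over the second factor.
\end{thm}

We use further properties of $\CP$ only for a smooth curve over a field, where they are classical. In that case $\CP$ is symmetric, multiplicative in each variable, and invariant under $\iota^*\times\iota^*$. Hence
\begin{equation}\label{eq:adjoint}
(\id\times(1-\iota^*))^*\CP\cong((1-\iota^*)\times\id)^*\CP .
\end{equation}
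Moreover, if $c_0$ is a rational point and $\alpha(c)=\CO(c-c_0)$, then $(\alpha\times\id)^*\CP$ is the universal line bundle normalized at $c_0$.

\subsection{The universal family}
The stack $\SM$ of integral projective curves of arithmetic genus $g$ with planar singularities is smooth and algebraic. If $g-\delta$ denotes the geometric genus, it satisfies the \emph{Severi inequality}
\begin{equation}\label{eq:Severi}
\codim\{\delta=j\}\ge j\qquad\text{for all }j;
\end{equation}
see \cite[Section 3]{Ari11} for both statements. Let $\SR$ be the stack of covers $\tC\to\CC$ as above. An \'etale double cover amounts to a line bundle with a trivialization of its square. Squaring is \'etale on the Picard stack, and integrality of the cover is an open condition. So $\SR$ is algebraic and \'etale over $\SM$.

A \emph{chart} is a family over a connected affine scheme $B$ such that $B\to\SR$ is smooth, together with a section $c_0$ of the smooth locus of $\tC\to B$. The base of a chart is a nonsingular variety satisfying \eqref{eq:Severi}. In particular, its generic curve is smooth. Charts cover $\SR$, so every family is, \'etale locally on its base, pulled back from a chart.

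\section{Construction of the Poincar\'e sheaf}\label{sec:construction}

\subsection{A smooth cover of the compactified Prym variety}
In this subsection the base is arbitrary. Let $\oJ^{d,\circ}\subset\oJ^d$ be the open set of sheaves that are invertible at one or both points of every fiber of $\pi$, and put $\oJ^\circ=\oJ^{0,\circ}$. Let $\Fix(\tau)\subset\oJ$ be the scheme of fixed points. We have morphisms
\[f\colon\oJ^{d,\circ}\to\Fix(\tau),\qquad F\mapsto F\ot\tau F,\]
which equal $1-\iota^*$ on line bundles. At a point where $F$ is not invertible, $f(F)$ is locally isomorphic to $F$. So $f(F)$ is a line bundle only if $F$ is.

On a geometric fiber, an isomorphism $L\cong\iota^*L$ of line bundles can be rescaled to a descent datum for $\pi$. Hence
\begin{equation}\label{eq:kernel}
f(L)\cong\CO\iff L\in\pi^*\Pic(\CC_b).
\end{equation}

\begin{prop}\label{prop:smooth}
The morphism $f\colon\oJ^\circ\to\Fix(\tau)$ is smooth, and its image is open and closed.
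\end{prop}

The description of the image is known \cite[Corollary 4.17]{LSV17}; Step 3 reproves it by adapting an argument of Mumford \cite{Mum71} for smooth curves. Step 1 is close to the smoothness of the bigraded Abel map in \cite[Section 2]{EGK00}, and the averaging in Step 2 is standard \cite[Section 3]{Edi92}.

\begin{proof}
\noindent{\bf Step 1.}
Put $\oJ^\bullet=\bigsqcup_d\oJ^d$. Let $M\subset\oJ^\bullet\times_B\oJ^\bullet$ be the open set of pairs $(F,F')$ such that at every point of the curve $F$ or $F'$ is invertible. We show that the tensor product $m\colon M\to\oJ^\bullet$ is smooth.

Fix a closed point $(F,F')$. After twisting by a negative power of a relatively ample line bundle, we may assume that $F^\vee$ and $F'^\vee$ are globally generated and of large degree. A general map $F\to\CO$ identifies $F$ with an ideal $I_D$, where $D$ avoids any prescribed finite set on which $F$ is invertible. Thus we can choose $D$ so that $F'$ is invertible along $D$, and then write $F'\cong I_{D'}$ with $D\cap D'=\emptyset$.

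On the open set of disjoint pairs in the product of the two Hilbert schemes, the map $(D,D')\mapsto(I_D,I_{D'})$ to $M$ is smooth. Its composition with $m$ is
\[(D,D')\mapsto D\sqcup D'\mapsto I_{D\sqcup D'} .\]
The first arrow is \'etale, since an infinitesimal deformation of $D\sqcup D'$ is a pair of deformations of $D$ and $D'$. The second is a smooth Abel map. Hence $m$ is smooth at $(F,F')$.

\medskip\noindent{\bf Step 2.}
The involution $\sigma(F,F')=(\tau F',\tau F)$ of $M$ satisfies $m\sigma=\tau m$. Its fixed scheme is $\bigsqcup_d\oJ^{d,\circ}$, embedded by $F\mapsto(F,\tau F)$, and the induced map $\Fix(\sigma)\to\Fix(\tau)$ is $f$.

Consider a lifting problem for $f$ along a square-zero extension of affine schemes. By Step 1, its solutions in $M$ form a nonempty affine space over $k$, on which $\sigma$ acts by an affine involution. The midpoint of a solution and its conjugate is a solution in $\Fix(\sigma)$. So $f$ is smooth in every degree.

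\medskip\noindent{\bf Step 3.}
The sets $V_d=f(\oJ^{d,\circ})$ are now known to be open. Since $f(F\ot\pi^*L)=f(F)$, they depend only on the parity of $d$. In each fiber, $f(J^d)$ is open and dense in $V_d$. If $V_0$ met $V_1$, then $f(J^0)$ would meet $f(J^1)$, and by \eqref{eq:kernel} some pullback $\pi^*L$ would have degree one. Thus $V_0\cap V_1=\emptyset$, and it suffices to prove that $V_0\cup V_1$ is closed.

For a closed point $E\in\Fix(\tau)$ over $b\in B$, choose an isomorphism $\psi\colon E\to\tau E$. As $\tau$ is a contravariant involution and $E$ is simple, $\tau(\psi)=\epsilon\psi$ for a sign $\epsilon$ independent of $\psi$. This sign is locally constant, because $E$ and $\psi$ can be chosen in families \'etale locally on $\Fix(\tau)$. We claim that $V_0\cup V_1=\{\epsilon=1\}$.

For a nonzero rational section $s$ of $E$, the rational function $u=\langle\psi(s),\iota^*s\rangle$ satisfies $\iota^*u=\epsilon u$. Changing $s$ multiplies $u$ by an arbitrary norm, and the norm $k(\tC_b)^\times\to k(\CC_b)^\times$ is surjective by Tsen's theorem. So $\epsilon=1$ if and only if we can arrange $u=1$. This means that $E$ can be realized as a fractional ideal with $E=\iota^*(\CO:E)$. Every ideal $f(F)=F\cdot\iota^*(\CO:F)$ satisfies this equation. Conversely, given such an $E$, choose one point in each fiber of $\pi$. Let $F$ be the fractional ideal equal to $E$ at the chosen points and to $\CO$ at the others. Then $E=f(F)$.
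\end{proof}

If $B$ is integral, so are $\oJ^\circ$ and its smooth image. Proposition \ref{prop:smooth} then gives
\[\oP=f(\oJ^\circ).\]
We take this as the definition of $\oP$ over any base, including $\SR$. It commutes with base change.

\begin{cor}\label{cor:Pbar}
The morphism $\oP\to B$ is flat and projective, with geometrically integral Gorenstein fibers of dimension $n$. The smooth group scheme $P$ is open in $\oP$ and acts on it by tensor product. The geometric fibers of $f\colon\oJ^\circ\to\oP$ over points of $P$ are smooth and connected.
\end{cor}
\begin{proof}
By \eqref{eq:kernel}, these fibers of $f$ are translates of $\pi^*\Pic^0(\CC_b)$, which is connected of dimension $g$. The subscheme $\oP$ is closed in $\oJ$. The remaining properties descend from $J\subset\oJ^\circ$ along the smooth surjection $f$.
\end{proof}

\subsection{Vertical divisors}
The next lemma is a standard fact about divisor class groups. For a related use of the generic fiber in a proof of autoduality, see \cite[Part I, Section 9]{MRV}.

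\begin{lem}\label{lem:vertical}
Let $h\colon Y\to X$ be a faithfully flat morphism of normal varieties. Assume that the generic fiber is proper and geometrically integral, and that the fibers over points of codimension one are integral. Let $\CN$ be a reflexive sheaf of rank one on $Y$ that is trivial on the generic fiber. Then $h_*\CN$ is coherent and reflexive of rank one, and $h^*h_*\CN\to\CN$ is an isomorphism.
\end{lem}
\begin{proof}
Write $\CN=\CO_Y(D)$, where the Weil divisor $D$ misses the generic fiber. By flatness, each component of $D$ dominates a prime divisor of $X$. It is the pullback of that divisor, because the fiber over its generic point is integral. Thus $D=h^*D'$. Flat pullback preserves reflexivity, so $\CN=h^*\CO_X(D')$.

A section of $\CN$ over $h^{-1}(U)$ is a rational function that is regular on the generic fiber, and so comes from $X$. Since $h$ is surjective, it is a section of $\CO_X(D')$ over $U$. Hence $h_*\CN=\CO_X(D')$.
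\end{proof}

\begin{cor}\label{cor:rigid}
Over a chart $B$, let $Y$ be a fiber product of copies of $\tC$, $\oJ^\circ$, $P$ and $\oP$. Let $e\colon B\to Y$ be the section given by $c_0$ and the zero sections.
\begin{enumerate}
\item $Y$ is a normal Cohen--Macaulay variety. In particular, MCM sheaves on $Y$ are reflexive.
\item Let $\CN_1,\CN_2$ be MCM sheaves of rank one on $Y$ that are isomorphic over the generic point of $B$. Then every isomorphism $e^*\CN_1\cong e^*\CN_2$ extends uniquely to an isomorphism $\CN_1\cong\CN_2$.
\end{enumerate}
\end{cor}
\begin{proof}
The scheme $Y$ is flat over the nonsingular variety $B$ with geometrically integral Cohen--Macaulay fibers, so it is a Cohen--Macaulay variety. The nonsmooth locus of $Y\to B$ misses the generic fiber and is nowhere dense in every fiber. It therefore has codimension at least two, which gives (1).

By Lemma \ref{lem:vertical}, $\sHom(\CN_1,\CN_2)$ is the pullback of its direct image, which is a line bundle on $B$. The $\CN_i$ are invertible along $e$, where $Y$ is nonsingular, so this line bundle is $\sHom(e^*\CN_1,e^*\CN_2)$. A generator of it extends uniquely to a generator of $\sHom(\CN_1,\CN_2)$. The latter is an isomorphism in codimension one, hence everywhere.
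\end{proof}

\subsection{Definition of the sheaf}
Put $h=f\times\id\colon\oJ^\circ\times\oP\to\oP\times\oP$, with products taken over the base. For the universal family over $\SR$ we define
\[\oG:=h_*\bigl(\oCP|_{\oJ^\circ\times\oP}\bigr).\]
For any other family we define $\oG$ by pullback from $\SR$. By flat base change, the displayed formula holds over every chart.

\begin{prop}\label{prop:descent}
For every family, $h^*\oG\cong\oCP|_{\oJ^\circ\times_B\oP}$. The sheaf $\oG$ is coherent and MCM over the second factor. It is invertible on $P\times_B\oP$ and trivial on $0\times_B\oP$.
\end{prop}
\begin{proof}
We show that the adjunction map over $\SR$ is an isomorphism. This can be checked over a chart, where we apply Lemma \ref{lem:vertical} to $h$.

The sheaf $\oCP|_{\oJ^\circ\times_B\oP}$ is MCM over $\oP$ by Theorem \ref{thm:Arinkin}. So it is MCM, and hence reflexive of rank one. The morphism $h$ is smooth and surjective, and it is proper over the generic point of $B$. Its fibers over $P\times_B\oP$ are geometrically integral by Corollary \ref{cor:Pbar}. This open set contains all points of codimension at most one, since it contains the generic fiber over $B$ and is dense in every fiber.

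Finally, for a smooth curve \eqref{eq:adjoint} gives $\CP|_{J\times\{f(L)\}}\cong f^*(\CP|_{P\times\{L\}})$, which is trivial on the fibers of $f$. So $\oCP$ is trivial on the geometric generic fiber of $h$. As this fiber is proper and integral, $\oCP$ is trivial on the generic fiber itself. The lemma now gives the first assertion. The others follow from the corresponding properties of $\oCP$, because $f$ is smooth and surjective.
\end{proof}

\section{Properties of the Poincar\'e sheaf}\label{sec:properties}
Over the generic point of a chart, $f\colon J\to P$ is a surjection of abelian varieties with connected kernel. By the projection formula, pullback along $f$, or along a product of copies of $f$ and $\id$, is injective on Picard groups. Together with Corollary \ref{cor:rigid}, this lets us transfer identities from $\CP$ to $\oG$.

\subsection{Symmetry}
\begin{prop}\label{prop:symmetry}
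For every family, $\sw^*\oG\cong\oG$.
\end{prop}
\begin{proof}
Over a chart both sheaves are MCM. Over its generic point, $(f\times f)^*\oG\cong(\id\times f)^*\CP$ is symmetric by \eqref{eq:adjoint}, so $\oG$ is symmetric there. By Corollary \ref{cor:rigid}, there is a unique isomorphism $\sw^*\oG\cong\oG$ that is the identity along the zero section. By uniqueness, these isomorphisms glue over $\SR$.
\end{proof}

Propositions \ref{prop:descent} and \ref{prop:symmetry} prove Theorem \ref{thmA}.

\begin{rmk}
The same argument shows that properties (1)--(3) determine $\oG$ over $\SR$. So it is the sheaf constructed in \cite{Yu26}.
\end{rmk}

\subsection{The theorem of the square and the Abel--Prym map}
Let $\mu\colon P\times_B\oP\to\oP$ be the action. Over a chart, let $\CU$ be the universal sheaf on $\tC\times_B\oP$, normalized along $c_0$. The Abel map $\alpha(c)=I_c^\vee(-c_0)$ takes values in $\oJ^\circ$, since $I_c^\vee$ is invertible away from $c$. The \emph{Abel--Prym map} is $a=f\circ\alpha\colon\tC\to\oP$. It sends the smooth locus of each fiber into $P$.

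\begin{lem}\label{lem:identities}
Over a chart, we have:
\begin{enumerate}
\item $(\mu\times\id)^*\oG\cong p_{13}^*\oG\ot p_{23}^*\oG$ on $P\times_B\oP\times_B\oP$;
\item $(a\times\id)^*\oG\cong\CU$ on $\tC\times_B\oP$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, $\oG$ is MCM over the first factor. So the left sides are MCM over $P\times_B\oP$ and over $\tC$, respectively. On the right, $p_{13}^*\oG$ is invertible, $p_{23}^*\oG$ is MCM over $P\times_B\oP$, and $\CU$ is MCM over $\oP$. Thus all four sides are MCM of rank one, and they are trivial along $e$.

By Corollary \ref{cor:rigid}, it is enough to compare them over the generic point of $B$. There, the pullback of (1) along $f\times f\times\id$ is the multiplicativity of $\CP$. For (2), we have $(a\times\id)^*\oG\cong(\alpha\times\id)^*(\CP|_{J\times P})\cong\CU$.
\end{proof}

For a $B$-scheme $T$ and $y\in\oP(T)$, write $\oG_y=(\id\times y)^*\oG$. This is a flat family of torsion-free rank one sheaves on $\oP_T$, and its class is $\orho(y)$. Following an idea of Esteves--Kleiman \cite{EK05}, we recover $y$ by restricting to the curve.

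\begin{cor}\label{cor:mono}
For every family, $\orho\colon\oP\to\Pic^=_{\oP/B}$ is a closed immersion.
\end{cor}
\begin{proof}
Working \'etale locally on $B$, we may assume that the family is pulled back from a chart. By Lemma \ref{lem:identities}(2), $a^*\oG_y$ is a family of sheaves on $\tC_T$ whose classifying map is $y$. Hence $\orho$ is a monomorphism. It is proper, since $\oP$ is proper and $\Pic^=_{\oP/B}$ is separated over $B$.
\end{proof}

\section{Autoequivalence of the derived category}\label{sec:equivalence}
Write $\oP^r$ for the $r$-fold fiber product over $B$, and $\Delta\subset\oP^2$ for the diagonal. Let $\omega$ be the dualizing line bundle of $\oP\to B$. Define
\[\CE=p_{12}^*\oG^\vee\ot p_2^*\omega\ot p_{23}^*\oG\quad\text{on }\oP^3,\qquad K=Rp_{13*}\CE\in D^b(\oP^2).\]
Both $\oG$ and $\oG^\vee$ are MCM over either factor. Viewing $\oP^3$ as $\oP^2\times_{\oP}\oP^2$, we see that the tensor product defining $\CE$ agrees with the derived one, and that $\CE$ is flat over the middle factor. Its restrictions to the fibers are exterior products of MCM sheaves, so $\CE$ is MCM over the middle factor.

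\begin{prop}\label{prop:kernel}
For every family, $K\cong\CO_\Delta[-n]$.
\end{prop}

The proof occupies the rest of this section. We first deduce the equivalence.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Psi$ be the integral functor with kernel $\oG^\vee\ot p_2^*\omega[n]$, and let $\Psi'$ be the one with the transposed kernel. The functors $\Phi$, $\Psi$, $\Psi'$ preserve $D^b(\oP)$, because the projections are proper and the kernels are flat over both factors. The kernel of $\Phi\circ\Psi$ is $K[n]\cong\CO_\Delta$, so $\Phi\circ\Psi\cong\id$. Transposing the kernels and using the symmetry of $\oG$, we get $\Psi'\circ\Phi\cong\id$.
\end{proof}

\subsection{The top cohomology sheaf}
The next argument is modeled on Mumford's computation for abelian varieties \cite[\S13]{Mum70}.

\begin{lem}\label{lem:top}
For every family, the sheaf $\CK=R^np_{13*}\CE$ is isomorphic to $\CO_\Delta$.
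\end{lem}
\begin{proof}
For any $t=(x,y)\colon T\to\oP^2$, duality \eqref{eq:duality} gives
\begin{equation}\label{eq:represents}
\Hom(t^*\CK,\CO_T)\cong\Hom(\oG_x^\vee\ot\oG_y,\CO_{\oP_T})\cong\Hom(\oG_y,\oG_x),
\end{equation}
compatibly with base change.

Suppose first that $t$ is a closed point over $b$. The sheaves $\oG_x$ and $\oG_y$ are torsion-free of rank one on the integral variety $\oP_b$. They lie in a connected flat family, so they have the same Hilbert polynomial. Every nonzero map between them is therefore an isomorphism, and the space \eqref{eq:represents} has dimension at most one.

By Nakayama's lemma, on a small open subset of $\oP^2$ we have $\CK\cong\CO_T$ for a closed subscheme $T$. Under \eqref{eq:represents}, this isomorphism gives a map $\oG_y\to\oG_x$ over $T$ that is nonzero on every closed fiber. It is an isomorphism on these fibers, and hence an isomorphism by flatness. Corollary \ref{cor:mono} gives $x=y$, that is, $T\subset\Delta$ as schemes. So $\CK$ is locally a quotient of $\CO_\Delta$.

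On the other hand, for $T=\Delta$ the identity of $\oG$ corresponds to a map $\CK\to\CO_\Delta$. It is nonzero at every closed point of $\Delta$, so it is surjective. A surjection onto $\CO_\Delta$ from a quotient of $\CO_\Delta$ is an isomorphism.
\end{proof}

\subsection{Arinkin's dimension bound}
The following bound is due to Arinkin for Jacobians \cite[Section 7]{Ari13}, and appears for Prym varieties in \cite[Section 4.2]{Yu26}. We follow their argument, except that a determinant takes the place of the extension of $P_b$ by $\mathbb G_m$; compare \cite[\S8]{Mum70}.

\begin{lem}\label{lem:bound}
Over a chart, the support $W$ of $K$ has codimension at least $n$ in $\oP^2$.
\end{lem}
\begin{proof}
Our constructions commute with extension of $k$, so we may assume that $k$ is uncountable. By \eqref{eq:Severi}, it suffices to show that $\dim W_b\le n+\delta$ for each closed point $b$, where $\delta=\delta(\CC_b)$. Let $U$ be the smooth locus of $\tC_b$.

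\medskip\noindent{\bf Step 1.}
We show that if $(x,y)\in W_b$ is a closed point, then $x$ and $y$ have the same class in $\Pic(U)\ot\mathbb Q$.

Put $N=\oG_x^\vee\ot^L\oG_y$, and let $\CL$ be the line bundle $N|_{P_b}$. Lemma \ref{lem:vertical} shows that $\omega$ is pulled back from $B$. So by base change, the derived fiber of $K$ at $(x,y)$ is $R\Gamma(\oP_b,N)$. Hence some $H=H^i(\oP_b,N)$ has finite dimension $r>0$.

Lemma \ref{lem:identities}(1) gives $\mu^*N\cong\CL\boxtimes N$ on $P_b\times\oP_b$. Since $(p_1,\mu)$ is an automorphism of this product, applying $R^ip_{1*}$ yields
\[\CO_{P_b}\ot_kH\cong\CL\ot_kH .\]
Taking determinants, we find that $\CL^{\ot r}$ is trivial. By Lemma \ref{lem:identities}(2), the pullback of $\CL$ along $a\colon U\to P_b$ is $(x|_U)^{-1}\ot y|_U$, which proves the claim.

\medskip\noindent{\bf Step 2.}
Let $A$ be the Jacobian of the normalization of $\tC_b$. The kernel of $A(k)\to\Pic(U)$ is finitely generated, so the kernel of $A(k)\to\Pic(U)\ot\mathbb Q$ is countable. The image of $P_b\to A$ is the Prym variety of the normalized cover, of dimension $n-\delta$. So the nonempty fibers of $P_b\to A$ have dimension $\delta$.

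Consider the closed set
\[Z=\{(L,x,y)\in P_b\times\oP_b^2:(x,L\ot y)\in W_b\}\cong P_b\times W_b .\]
By Step 1, each closed fiber of the projection $Z\to\oP_b^2$ has countable image in $A$. This image is constructible, hence finite, so the fiber has dimension at most $\delta$. Therefore $n+\dim W_b=\dim Z\le2n+\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}
By Lemma \ref{lem:top}, it remains to show that $K$ is concentrated in degree $n$. It has no cohomology above that degree, since $p_{13}$ has relative dimension $n$.

Over a chart, $\CE$ is MCM. The closed set $W'=p_{13}^{-1}(W)$ has codimension at least $n$, by Lemma \ref{lem:bound} and flatness of $p_{13}$. So the local cohomology sheaves of $\CE$ along $W'$ vanish in degrees below $n$. The same is then true of the cohomology sheaves of
\[K\cong R\underline\Gamma_W(K)\cong Rp_{13*}R\underline\Gamma_{W'}(\CE).\]
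Thus $K\cong\CO_\Delta[-n]$ over a chart. As $\CE$ and $\CO_\Delta$ are flat over the base, this persists under any base change. Every family is \'etale locally such a base change, so $K$ is always concentrated in degree $n$. \qed

\section{Autoduality}\label{sec:autoduality}
\begin{proof}[Proof of Theorem \ref{thmC}]
By Corollary \ref{cor:mono}, $\orho$ is a closed immersion. Since $\oP$ is integral and $P$ is open in it, we need only show that $\rho=\orho|_P$ is an open immersion with image $\Pic^0_{\oP/B}$.

The sheaf $\oG$ is invertible on $\oP\times_BP$, so $\rho$ maps to $\Pic_{\oP/B}$. It is a homomorphism by Lemma \ref{lem:identities}(1) and symmetry. Let $b\in B$ be a closed point. The equivalence of Theorem \ref{thmB} for the fiber over $b$ sends the skyscraper sheaf $\CO_0$ to $\CO_{\oP_b}$. Hence
\[H^1(\oP_b,\CO)\cong\Ext^1_{\oP_b}(\CO_0,\CO_0)\cong T_0P_b\]
has dimension $n$. In characteristic $0$ it follows that $\Pic^0(\oP_b)$ is a smooth connected group of dimension $n$. So the injective homomorphism $\rho_b\colon P_b\to\Pic^0(\oP_b)$ is an isomorphism.

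Since $P$ is flat over $B$, the fiberwise criterion shows that $\rho$ is flat, and a flat immersion is open. In every fiber its image is a connected open subgroup, which is the identity component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK77} A.~Altman, A.~Iarrobino, and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{AK80} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{AK79} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme II}, Amer. J. Math. 101 (1979), 10--41.

\bibitem{Ari11} D.~Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011), 1215--1226. Numbering as in arXiv:0705.0190.

\bibitem{Ari13} D.~Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013), 363--388.

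\bibitem{Edi92} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem{EGK00} E.~Esteves, M.~Gagn\'e, and S.~Kleiman, \emph{Abel maps and presentation schemes}, Comm. Algebra 28 (2000), 5961--5992.

\bibitem{EK05} E.~Esteves and S.~Kleiman, \emph{The compactified Picard scheme of the compactified Jacobian}, Adv. Math. 198 (2005), 484--503.

\bibitem{FHR22} E.~Franco, R.~Hanson, and J.~Ruano, \emph{Fourier--Mukai transform for fine compactified Prym varieties}, arXiv:2206.12349.

\bibitem{GS22} M.~Groechenig and S.~Shen, \emph{Complex K-theory of moduli spaces of Higgs bundles}, preprint, 2022.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem{Kle80} S.~Kleiman, \emph{Relative duality for quasi-coherent sheaves}, Compositio Math. 41 (1980), 39--60.

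\bibitem{Lar26} A.~Larsen, \emph{Fourier duality on compactified Prym fibrations}, arXiv:2609.31604.

\bibitem{LSV17} R.~Laza, G.~Sacc\`a, and C.~Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017), 55--135.

\bibitem{MRV} M.~Melo, A.~Rapagnetta, and F.~Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians}. Part I, J. Reine Angew. Math. 755 (2019), 1--65; Part II, Geom. Topol. 23 (2019), 2335--2395.

\bibitem{Muk81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Mum71} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{Yu26} H.~Yu, \emph{Autoduality of compactified Pryms for \'etale double covers of curves with planar singularities}, arXiv:2605.29432.

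\end{thebibliography}
\end{document}
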